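\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\F{\mathbb F}
\newcommand\loc{\mathrm{loc}}
\newcommand\view{\mathrm{view}}
\newcommand\hgt{\mathrm{ht}}
\newcommand\word{\mathrm{word}}
\newcommand\sync{\mathsf{sync}}
\newcommand\pay{\mathrm{pay}}
\newcommand\mk{\mathrm{mark}}

\begin{document}

\title{Asynchronous Automata for Fair Specifications: Concurrency Sets the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Asynchronous Automata for Fair Specifications}
\institute{}
\maketitle

\begin{abstract}
Zielonka's theorem turns a deterministic finite automaton (DFA) for a trace-closed language into a deterministic asynchronous automaton (AA). B\'erard, Monmege, Srivathsan and Sur proved that $O(nk|\Sigma|^{3k-3})$ local states suffice when the DFA has $n$ states and is $k$-fair, meaning that every process takes part in any $k$ consecutive actions. We lower this bound to $O(nk^2|\Sigma|^{k-1})$. We then identify the parameter that governs the exponent. If each event of an accepted trace is concurrent with at most $d$ others, which always holds for $d=k-1$, then $n\cdot k^{O(1)}\cdot(4|\Sigma|)^d$ local states suffice. The exponent $d$ is optimal for every $d$: up to polylogarithmic factors, $|\Sigma|^d$ local states can be necessary, already for $k=3d+2$. This lower bound applies to all deterministic AA, whereas the earlier ones assume local rejection. Finally, we remove that assumption from the general problem as well: with $m$ processes, a DFA of size polynomial in $m$ can require $2^{\Omega(m)}$ local states.
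\end{abstract}

\section{Introduction}

Asynchronous automata (AA) describe finite-state processes that interact by rendez-vous. Each letter is assigned a set of processes. When the letter is read, these processes see each other's states and move together, while the others stay idle. Letters with no process in common therefore commute. Zielonka's theorem~\cite{Zie87} says that this is the only constraint: every regular language closed under these commutations is recognised by a deterministic AA.

The cost of this translation is measured by the number of local states of a process. After several refinements~\cite{CMZ93,MS97,GM06}, the best general bound is $4^{m^4}n^{m^2}$ for $m$ processes and a DFA with $n$ states, due to Genest, Gimbert, Muscholl and Walukiewicz~\cite{GGMW10}. They also prove a lower bound that is exponential in $m$. It concerns \emph{locally rejecting} AA, in which a process must notice as soon as its causal past has no accepted extension (see also~\cite{Mus15}). To our knowledge, no superpolynomial lower bound was known without such an assumption.

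Smaller automata exist for restricted inputs. Quadratically many local states suffice when the architecture is a tree~\cite{KM13}, or more generally is tree-like~\cite{HLP24,LMP26}. B\'erard, Monmege, Srivathsan and Sur~\cite{BMSS} restrict the behaviours instead. They call a specification $k$-\emph{fair} if any $k$ consecutive letters of an accepted word involve all the processes. Their main theorem gives an AA with $O(nk|\Sigma|^{3k-3})$ local states, whatever the number of processes. They complement it with a lower bound of $2^{k/4}$, again for locally rejecting AA.

Our aim is to find the right exponent of $|\Sigma|$. In Section~\ref{sec:fair}, we consider the \emph{concurrency degree} $d$ of a specification, which is the largest number of events concurrent with a single event. It is at most $k-1$, and can be $0$ while $k$ is large. In Section~\ref{sec:upper}, we give two constructions. The first is locally rejecting and has $O(nk^2|\Sigma|^{k-1})$ local states. The second has $O(nk^{10}(4|\Sigma|)^d)$ local states, so that fairness contributes only a polynomial factor. Both build on the scheme of~\cite{BMSS}, where a process keeps a DFA state, a modular counter and the end of its view in Foata normal form. The saving comes from a synchronisation rule that works with only $d$ stored letters.

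In Section~\ref{sec:lower}, we prove that the exponent $d$ cannot be improved, for any $d$ and by any deterministic AA. The hard specifications are $(3d+2)$-fair. Hence, in terms of $k$ alone, the best exponent is $\Theta(k)$. It lies between $\lfloor (k-2)/3\rfloor$ and $k-1$, and we do not determine the constant. The same method gives a lower bound of $2^{(1/2-\varepsilon)m}$ for Zielonka's theorem with $m$ processes, with no assumption on the AA.

The appendices contain complete proofs.

\section{Preliminaries}\label{sec:prelim}

We write $[i]$ for $\{1,\dots,i\}$. A \emph{distributed alphabet} $(\Sigma,\loc)$ assigns to each letter $a$ a non-empty subset $\loc(a)$ of a finite set $P$ of processes, the \emph{participants} of $a$. For a word $u$, the set $\loc(u)$ gathers the participants of its letters. Two letters are \emph{independent} if they have no common participant. A letter $a$ is \emph{local} to $p$ if $\loc(a)=\{p\}$.

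\paragraph*{Traces and views.}
The \emph{trace} of a word has one labelled event per position. Its partial order is generated by the pairs of positions $i<j$ whose letters are dependent. The words with a given trace are its \emph{linearisations}. Incomparable events are \emph{concurrent}, and they share no participant. An \emph{ideal} is a downward closed set of events, and is itself a trace. The \emph{view} $\view_p(t)$ is the least ideal of $t$ containing all the events in which $p$ participates. The trace $t$ is the union of its views. When an event labelled $a$ is appended, the new view of each participant consists of this event and of the old views of all the participants.

\paragraph*{Foata normal form.}
The \emph{height} $\hgt(e)\geq1$ of an event is the number of events in a longest chain ending in $e$. The events of height $i$ form the $i$-th \emph{step} of the Foata normal form~\cite{CF69}. Let $H_p(t)$ be the height of the last event of $p$, or $0$ if there is none. An appended event labelled $a$ has height $1+\max_{p\in\loc(a)}H_p(t)$.

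Fix a total order on $\Sigma$, with least letter $a_{\min}$. The \emph{key} of an event is the pair (height, letter). We order keys lexicographically by $\prec$, in the manner of Lamport's timestamps~\cite{Lam78}. Distinct events have distinct keys, so we identify an event with its key. The order $\prec$ extends the order of the trace. For a set $W$ of events, $\word(W)$ lists their letters in the order $\prec$. If $W$ is an ideal, this is a linearisation of $W$.

\paragraph*{Specifications and asynchronous automata.}
A \emph{specification} is a DFA $\A=(Q,\Sigma,q_0,\delta,Q_f)$, with $\delta$ possibly partial, that has the \emph{diamond property}: for independent $a$ and $b$, if $\delta(q,ab)$ is defined then $\delta(q,ba)=\delta(q,ab)$. Acceptance then depends only on the trace. We assume that $L(\A)\neq\emptyset$. A word is \emph{live} if it is a prefix of an accepted word, and a trace is live if its linearisations are. Every ideal of a live trace is live.

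An AA $\B$ has a set $Q_p$ of local states for each process, a function $\delta_a$ from $\prod_{p\in\loc(a)}Q_p$ to itself for each letter, an initial global state, and a set $F\subseteq\prod_{p\in P}Q_p$ of accepting global states. Reading $a$ applies $\delta_a$ to the participants and leaves the other processes unchanged. All our AA are thus deterministic. The \emph{size} of $\B$ is $\max_p|Q_p|$. An AA for $L(\A)$ is \emph{locally rejecting} if there are sets $R_p\subseteq Q_p$ such that, after any trace $t$, the state of $p$ is in $R_p$ exactly when $\view_p(t)$ is not live.

\section{Fairness and concurrency degree}\label{sec:fair}

\begin{definition}
A specification is $k$-\emph{fair}~\cite{BMSS} if $\loc(u)=P$ for every factor $u$ of length $k$ of an accepted word. It has \emph{degree} at most $d$ if, in every accepted trace, each event is concurrent with at most $d$ events.
\end{definition}

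We say that an ideal $V$ of a trace $t$ is $d$-\emph{close} if each event of $t$ outside $V$ is concurrent with at most $d$ events of $V$. If the degree is at most $d$, all the ideals of an accepted trace are $d$-close. Fairness gives a guarantee even on rejected traces.

\begin{lemma}\label{lem:close}
Let $\A$ be $k$-fair. In any trace, every live ideal is $(k-1)$-close. Moreover, $\A$ has degree at most $k-1$.
\end{lemma}

\begin{example}
Place $m\geq3$ processes on a ring, and let $a_i$ be shared by the processes $i$ and $i+1$ (modulo $m$). The language $(a_1\cdots a_m)^*$ is $k$-fair only for $k\geq m-1$. Its traces are totally ordered, so its degree is $0$.
\end{example}

Fix $d\geq0$. We split a set $W$ of events into its \emph{suffix} $S(W)$, made of its last $\min(d,|W|)$ events for $\prec$, and its \emph{prefix} $\Pi(W)=W\setminus S(W)$. Let $H(W)$ and $\eta(W)$ be the largest heights in $W$ and in $\Pi(W)$ respectively, with value $0$ for an empty set. The \emph{threshold} of $W$ is the key
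\[
\theta(W)=\min\nolimits_\prec\bigl(S(W)\cup\{(\eta(W)+1,a_{\min})\}\bigr).
\]
By construction, $\Pi(W)=\{g\in W\mid g\prec\theta(W)\}$. The next lemma says that a close ideal misses nothing below its threshold.

\begin{lemma}\label{lem:threshold}
If $V$ is a $d$-close ideal of $t$, then $\Pi(V)$ is the set of all the events $g$ of $t$ such that $g\prec\theta(V)$.
\end{lemma}

\section{Smaller automata for fair trace languages}\label{sec:upper}

\begin{theorem}\label{thm:fair}
Every $k$-fair specification with $n$ states has an equivalent locally rejecting AA of size at most $2nk^2|\Sigma|^{k-1}+1$.
\end{theorem}

\begin{theorem}\label{thm:degree}
Every $k$-fair specification with $n$ states and degree at most $d$ has an equivalent AA of size $O(n\,k^{10}\,(4|\Sigma|)^d)$.
\end{theorem}

The constant in Theorem~\ref{thm:degree} is absolute. The two constructions share their first three steps, with $d=k-1$ for Theorem~\ref{thm:fair}. A fourth step is needed for Theorem~\ref{thm:degree}. The proofs are in Appendices~\ref{app:fair} and~\ref{app:degree}.

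\smallskip\noindent\textbf{Step 1: synchronising.}
Suppose that each process $p$ of a non-empty set $X$ holds a set $W_p$ of events. The \emph{leader} $p^*\in X$ is the process with the largest threshold, ties being broken by a fixed order on $P$. We let
\[
\sync((W_p)_{p\in X})=W_{p^*}\cup\bigcup_{p\in X}\{g\in S(W_p)\mid g\succeq\theta(W_{p^*})\}.
\]
The leader is thus trusted below its threshold, and the suffixes supply the rest. Call a set $W$ \emph{gapless} if all the heights $1,\dots,H(W)$ occur in it.

\begin{lemma}\label{lem:sync}
Let the $W_p$ be gapless sets of events of a trace, and let $W=\sync((W_p)_{p\in X})$.
\begin{enumerate}
\item The set $W$ is gapless, and $H(W)=\max_{p\in X}H(W_p)$.
\item If the $W_p$ are $d$-close ideals, then $W=\bigcup_{p\in X}W_p$.
\end{enumerate}
\end{lemma}

\begin{example}
Let $d=2$, let $a$ be local to $p_1$, let $b$ be local to $p_2$, and let $c$ be shared, with $a<b<c$. After $caab$, the views are $\{(1,c),(2,a),(3,a)\}$ and $\{(1,c),(2,b)\}$. Their thresholds are $(2,a)$ and $(1,a)$, so $p_1$ is the leader. From the suffix of $p_2$, we discard $(1,c)$ and keep $(2,b)$. The leader does not need to remember the letter $c$ for this.
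\end{example}

\noindent\textbf{Step 2: an infinite AA.}
In the AA $\B^\infty$, a local state is either a finite set of keys, initially empty, or a sink $\bot$. On a letter $a$, if some participant is in $\bot$, then all the participants move to $\bot$. Otherwise they compute
\[
W=\sync((W_p)_{p\in\loc(a)}),\qquad W'=W\cup\{(H(W)+1,a)\}.
\]
They all move to $W'$ if $\word(W')$ is live, and to $\bot$ if it is not. A global state is accepting if it contains no $\bot$ and $\word(\sync((W_p)_{p\in P}))\in L(\A)$.

The input need not be fair, and $\sync$ may lose events. The following invariant nevertheless holds on every input.

\begin{lemma}\label{lem:inv}
After any trace $t$, if $p$ is not in $\bot$, then $W_p$ is a gapless set of events of $t$, the word $\word(W_p)$ is live, and $H(W_p)=H_p(t)$. If neither $p$ nor $p'$ is in $\bot$, then $|H_p(t)-H_{p'}(t)|\leq k-1$.
\end{lemma}

\noindent\textbf{Step 3: finite records.}
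Fix $M\geq2k-1$. The \emph{record} of $W$ consists of the state $\delta(q_0,\word(\Pi(W)))$, the residue of $\eta(W)$ modulo $M$, and the list of the events of $S(W)$. In this list, an event $g$ is given by its letter and its relative height $\hgt(g)-\eta(W)$.

\begin{lemma}\label{lem:record}
In a reachable global state of $\B^\infty$ the following holds, with $\bot$ regarded as its own record. The records of the participants of a letter determine their next record, and the records of all the processes determine acceptance.
\end{lemma}

Keeping only the records gives a finite AA with the same language. When $d=k-1$, Lemma~\ref{lem:close} ensures that no event is lost, and Theorem~\ref{thm:fair} follows by counting records.

\smallskip\noindent\textbf{Step 4: an audit.}
When $d<k-1$, no event of an accepted trace is lost. On other inputs, however, $\sync$ can lose events, and what remains could be accepted. We detect this by comparing the number of events that occurred with the number that were retained, much as message counts are compared in termination detection~\cite{Mat87}. Modular counts alone would be fooled by repeated losses, so we count exactly, over bounded ranges of heights.

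Let $\ell\geq2$ be least with $2^\ell>k^2\ell$, and take $M=k\ell$. A height $h\geq0$ belongs to the \emph{epoch} $\lceil h/M\rceil$ and to the \emph{phase} $\lfloor((h-1)\bmod M)/k\rfloor$. Each epoch from the first one on thus has $\ell$ phases of $k$ heights, numbered from $0$. An event has the epoch and phase of its height, and a process $p$ has those of $H_p$.

An \emph{account} is a pair $(x,y)$ of integers in $\{0,\dots,2^\ell-1\}$, initially $(0,0)$. Here $y$ counts events of the current epoch, and $x$ counts events of the previous epoch that remain to be reported. \emph{Closing} the account fails if $x\neq0$, and otherwise replaces it by $(y,0)$. Any operation that leaves the allowed range also fails. Each process $p$ has an account $(x_p,y_p)$, which is updated as follows at an event $e$ of phase $i$.
\begin{enumerate}
\item Each participant that is in an earlier epoch than $e$ closes its account.
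\item Let $z$ be the sum of the $x_p$ over the participants. Let $\beta(e)$ be the binary digit of weight $2^i$ in $z$, and let $\pay(e)=\beta(e)2^i$.
\item The least participant sets $x_p$ to $z-\pay(e)$ and increments $y_p$. The other participants set $x_p$ to $0$.
\end{enumerate}
The bit $\beta(e)$ is stored with $e$ in the sets $W_p$ and in their records.

The \emph{auditor} is a sequential machine with one account, which reads a gapless set in the order $\prec$. Before the first event of each epoch, it closes its account. At each event $e$, it subtracts $\pay(e)$ from $x$ and increments $y$. We add to the record of $W$ the account of the auditor after $\Pi(W)$. A transition now also leads to $\bot$ if the account of a participant fails, or if the auditor fails on $\Pi(W')$.

Acceptance gets an extra test. Let $W=\sync((W_p)_{p\in P})$. We close the accounts of the processes that are in an earlier epoch than $H(W)$, and we run the auditor on $W$. We require that nothing fails and that the auditor ends with the account $(\sum_px_p,\sum_py_p)$.

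The test works backwards in time. It shows directly that the last epoch has no loss. The payments of that epoch are then all visible to the auditor, which shows that the epoch before it has no loss, and so on.

\begin{remark}
Theorem~\ref{thm:degree} cannot provide local rejection. In~\cite{BMSS}, $k$-fair specifications of polynomial size are shown to need locally rejecting AA of size $2^{k/4}$. Their traces are totally ordered, so Theorem~\ref{thm:degree} gives them AA of polynomial size. Lower bounds for arbitrary AA therefore need other languages.
\end{remark}

\section{Lower bounds without local rejection}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $c$ with the following property. Let $d\geq1$ and $\sigma\geq2$, and put $\Lambda=(2d\log_2\sigma)^c$. There is a $(3d+2)$-fair specification of degree at most $d$, with at most $\sigma$ letters and at most $\Lambda$ states, for which every equivalent AA has size at least $(\sigma/\Lambda)^d$.
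\end{theorem}

Fix $d$ and let $\sigma$ grow. Any bound $f(k)\,n^{g(k)}|\Sigma|^e$ that is valid for all $k$-fair specifications of degree at most $d$ must then have $e\geq d$. So the exponent in Theorem~\ref{thm:degree} is exact. For $k$-fair specifications in general, we get $e\geq\lfloor(k-2)/3\rfloor$. Taking instead for $\sigma$ a large fixed power of $k$ gives specifications of size polynomial in $k$ that need $k^{\Omega(k)}$ local states.

\begin{theorem}\label{thm:processes}
Let $0<\varepsilon<1/2$. For all large enough $m$, there is a specification over $m$ processes, with $m^{O(1/\varepsilon)}$ letters and states, for which every equivalent AA has size at least $2^{(1/2-\varepsilon)m}$. Its language is finite, and hence fair.
\end{theorem}

An arbitrary AA can leave information scattered among its processes and let the acceptance condition assemble it. To defeat this, we make one process read a long \emph{table}, which the specification consults at an index stored in its current state. A process that is unsure of the index has to remember every entry that might be consulted.

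\begin{lemma}\label{lem:table}
Let $\B$ be an AA for a language $L$. Let $U$ be a set of words that all lead a process $p$ to the same local state, and let $\mathcal T$ be a set of words over letters local to $p$. Suppose that, for all distinct $\tau,\tau'\in\mathcal T$, there are $u\in U$ and a word $w$ such that exactly one of $u\tau w$ and $u\tau'w$ is in $L$. Then $|Q_p|\geq|\mathcal T|$.
\end{lemma}

It remains to make a process unsure of the index. For Theorem~\ref{thm:lower}, two processes each read $d$ letters and then meet. Each pair of letters, one from each side, assigns two marks to a cell of a $d\times d$ grid. The letters are independent exactly when the two marks agree. The DFA can thus use the mark of whichever letter it reads last, and needs few states. The two processes, on the other hand, each have to summarise their word without knowing the other one, as in the simultaneous messages model~\cite{BGKL03}. The marks are given by a polynomial hash function in the style of~\cite{CW79}. Because of this, a short summary leaves a whole row undetermined on one side and a whole column on the other. The index is the mark of the cell where they cross.

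For Theorem~\ref{thm:processes}, we borrow an idea from the path languages of~\cite{GGMW10}: a choice made along a chain of events is later confronted with a side branch. We use logarithmically many side branches at once, which yields enough candidate indices for Lemma~\ref{lem:table}. Both proofs are in Appendix~\ref{app:lower}.

\section{Conclusion}

For fair specifications, the optimal exponent of $|\Sigma|$ in the size of an AA is the concurrency degree, and the fairness parameter costs only a polynomial factor. We have also shown that the exponential dependence on the number of processes in Zielonka's theorem is unavoidable for all deterministic AA. Two gaps remain. When only $k$ is given, the best exponent is known to within a factor of about $3$. For unrestricted specifications, our lower bound $2^{\Omega(m)}$ is still well below the upper bound of~\cite{GGMW10}.

\appendix

\section{Proofs for Section~\ref{sec:fair}}

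\begin{proof}[of Lemma~\ref{lem:close}]
Let $V$ be a live ideal and let $g\notin V$. No event of $V$ is above $g$. The events of $V$ concurrent with $g$ are therefore those that are not below $g$. They form an upward closed subset of $V$, hence a suffix of some linearisation of $V$. This linearisation is live, and the suffix involves no participant of $g$. By fairness, the suffix has at most $k-1$ letters.

For the second claim, let $g$ be an event of an accepted trace. Apply the first claim to the ideal obtained by removing $g$ and all the events above it. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:threshold}]
It suffices to show that every event $g\prec\theta(V)$ belongs to $V$. We have $1\leq\hgt(g)\leq\eta(V)$. So $\Pi(V)$ contains an event $f$ of height $\eta(V)$, and $|S(V)|=d$. Suppose that $g\notin V$. Then $g$ is below no event of $V$. It is not above $f$, because $\hgt(g)\leq\hgt(f)$. It is not above any event of $S(V)$, because it precedes them all for $\prec$. Thus $g$ is concurrent with $d+1$ events of $V$, a contradiction. \qed
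\end{proof}

\section{Full proof of Theorem~\ref{thm:fair}}\label{app:fair}

\begin{proof}[of Lemma~\ref{lem:sync}]
Let $g\in W_p$ with $g\succeq\theta(W_{p^*})$. Then $g\succeq\theta(W_p)$, so $g\in S(W_p)$, and hence $g\in W$. This applies to every event of $\bigcup_pW_p$ whose height exceeds $H(W_{p^*})$. The heights up to $H(W_{p^*})$ all occur in $W_{p^*}$. This proves the first item. Under the hypothesis of the second item, the events $g\prec\theta(W_{p^*})$ belong to $W_{p^*}$ by Lemma~\ref{lem:threshold}, so they are in $W$ too. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:inv}]
The first claim follows by induction on a linearisation of $t$. Indeed, when $a$ is read, the first item of Lemma~\ref{lem:sync} shows that $(H(W)+1,a)$ is the key of the new event and that $W'$ is gapless. Liveness is tested explicitly.

For the second claim, we show that $H_{p'}(t)\geq H_p(t)-k+1$; the other inequality is symmetric. This is clear if $H_p(t)<k$. Otherwise, consider the events of $W_p$ of height at least $H_p(t)-k+1$. As $W_p$ is gapless, there are at least $k$ of them. They form a suffix of the live word $\word(W_p)$, so $p'$ participates in one of them. \qed
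\end{proof}

\begin{proof}[of Lemma~\ref{lem:record}]
We may assume that none of the processes concerned is in $\bot$. The record of $W_p$ gives $H(W_p)-\eta(W_p)$, and hence $H(W_p)$ modulo $M$. By Lemma~\ref{lem:inv}, and since $M\geq2k-1$, the records give the exact differences between the $H(W_p)$. So all the $\eta(W_p)$, the thresholds and the keys in the suffixes are known, up to a common shift of the heights by a multiple of $M$. This suffices to find the leader $p^*$ and to list the events of $W'\setminus\Pi(W_{p^*})$ in order.

These events all come after $\Pi(W_{p^*})$. They include $S(W_{p^*})$, so there are at least $d$ of them unless $\Pi(W_{p^*})$ is empty. Thus $\Pi(W_{p^*})$ is an initial segment of $\Pi(W')$. We run $\A$ on the list, starting from the state in the leader's record. This gives the state after $\word(\Pi(W'))$ and decides whether $\word(W')$ is live. The rest of the new record is read off the list and the leader's record. Acceptance is decided in the same way, using $\sync((W_p)_{p\in P})$ in place of $W'$. \qed
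\end{proof}

\begin{proof}[of Theorem~\ref{thm:fair}]
Take $d=k-1$ and $M=2k-1$. We claim that, after any trace $t$, process $p$ is in the state $\view_p(t)$ if this view is live, and in $\bot$ otherwise. The claim holds for the empty trace. Suppose that it holds for $t$, and append a letter. If some participant has a view that is not live, then the new view is not live either, and all the participants move to $\bot$. Otherwise their views are $d$-close by Lemma~\ref{lem:close}. By Lemma~\ref{lem:sync}, $W'$ is then their new view, and the claim follows.

If some view of $t$ is not live, both $\A$ and $\B^\infty$ reject $t$. If all of them are live, then $\sync((W_p)_{p\in P})$ contains all the events of $t$, by the same two lemmas. So $\B^\infty$ recognises $L(\A)$, and it is locally rejecting with $R_p=\{\bot\}$. We replace its reachable local states by their records, and send the tuples of records that never occur to $\bot$. By Lemma~\ref{lem:record}, both properties are preserved.

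It remains to count the records of live ideals $V$. If $\Pi(V)$ is empty, the record is determined by $\word(V)$, which leaves at most $k|\Sigma|^{k-1}$ choices. Otherwise $|S(V)|=k-1$. We choose the state of $\A$, the residue of $\eta(V)$, the word $\word(S(V))$, and the number $j\in\{0,\dots,k-1\}$ of events of $S(V)$ that have height $\eta(V)$. These data determine the relative heights. Indeed, the events after the first $j$ form whole steps of $V$, and each new step begins at the first letter that depends on an earlier letter of the current step. This leaves at most $n(2k-1)k|\Sigma|^{k-1}$ choices. Including $\bot$, the total is at most $2nk^2|\Sigma|^{k-1}+1$. \qed
\end{proof}

\section{Full proof of Theorem~\ref{thm:degree}}\label{app:degree}

\subsection{Size of the automaton}

Step 4 only adds decorations, further ways of reaching $\bot$, and an acceptance test. Lemma~\ref{lem:inv} therefore remains true, with the same proof. In particular, when no participant of an event $e$ is in $\bot$, each of them has $\hgt(e)-H_p\leq k$ just before $e$. So a closing moves a process forward by exactly one epoch. The same holds for the closings of the acceptance test.

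Lemma~\ref{lem:record} also remains true once the accounts are included in the local states. Phases and changes of epoch depend only on heights modulo $M$ and on differences of heights. The auditor is resumed from the leader's record, just as $\A$ is.

In a gapless set, each event of the suffix is described by its letter, its bit $\beta$, and one bit that tells whether the height increases. A local state also contains a state of $\A$, a residue modulo $M$ and two accounts. The size is thus at most
\[
1+n\cdot M\cdot2^{4\ell}\cdot\sum_{i=0}^d(4|\Sigma|)^i .
\]
Since $\ell=O(\log 2k)$ and $2^\ell=O(k^2\ell)$, this is $O(nk^{10}(4|\Sigma|)^d)$.

\subsection{Conservation of the counts}

Let $N_j$ be the number of events of epoch $j$ read so far, and let $C_j$ be the sum of their payments. Note that $N_0=0$. We regard a process as entering the next epoch when it closes its account. As long as no account has failed, we have for all $j\geq0$
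\begin{equation}\label{eq:cons}
N_j=\sum_{p\text{ in epoch }j}y_p+\sum_{p\text{ in epoch }j+1}x_p+C_{j+1}.
\end{equation}
Indeed, a successful closing discards an $x_p$ equal to $0$, and moves $y_p$ from the first sum to the second. An event of epoch $j$ adds $1$ to both sides of equation $j$. In equation $j-1$, it moves its payment from the second sum to $C_j$.

The empty trace is clearly handled correctly, so let $t$ be non-empty, and let $J\geq1$ be the epoch of its largest height. If no account fails, then all the processes are in epoch $J$ after the final closings, and \eqref{eq:cons} becomes
\begin{equation}\label{eq:true}
N_J=\sum_py_p,\qquad N_{J-1}=\sum_px_p+C_J,\qquad N_{j-1}=C_j\quad(1\leq j<J).
\end{equation}

\subsection{Every trace accepted by the AA is accepted by the DFA}

Suppose that the AA accepts $t$. As $\bot$ is a sink, no account has failed, and \eqref{eq:true} holds. Let $W=\sync((W_p)_{p\in P})$. By Lemmas~\ref{lem:sync} and~\ref{lem:inv}, $W$ is a gapless set of events of $t$ that reaches the largest height of $t$. Define $N'_j$ and $C'_j$ like $N_j$ and $C_j$, but counting only the events of $W$. The auditor does not fail on $W$, and ends with $(\sum_px_p,\sum_py_p)$. Hence
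\[
N'_J=\sum_py_p,\qquad N'_{J-1}=\sum_px_p+C'_J,\qquad N'_{j-1}=C'_j\quad(1\leq j<J).
\]
Comparing with \eqref{eq:true} gives $N'_J=N_J$. If $N'_j=N_j$ for some $j\in[J]$, then $W$ contains all the events of epoch $j$. So $C'_j=C_j$, and therefore $N'_{j-1}=N_{j-1}$. By downward induction, $W$ contains every event of $t$. Since $\word(W)\in L(\A)$, the DFA accepts $t$.

\subsection{Every trace accepted by the DFA is accepted by the AA}

Suppose that $\A$ accepts $t$, and let $H$ be the largest height in $t$. Fairness, applied to $\word(t)$, shows that every process has an event in any $k$ consecutive steps. The value $H_p$ thus increases by at most $k$ at each event of $p$, and ends above $H-k$. A step has at most $k$ events by Lemma~\ref{lem:close}. Hence $N_j\leq kM<2^\ell$ for all $j$.

We first run the accounts of the processes on their own, using the true heights. Their entries are non-negative, and by \eqref{eq:cons} they stay below $2^\ell$ as long as no closing fails. We claim that after an event of phase $i$, each participant has $x_p$ divisible by $2^{i+1}$. It suffices to check that the sum $z$ is divisible by $2^i$. This is trivial for $i=0$. For $i>0$, the previous event of each participant is in phase $i$ or $i-1$ of the same epoch, and induction applies. It follows that a process in phase $\ell-1$ has $x_p=0$, and this is also true before its first event. A process that closes its account, at an event or at the end, is in phase $\ell-1$. So no closing fails, and \eqref{eq:true} holds.

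Next, run the auditor on the whole of $t$. During epoch $j$, its first entry starts at $N_{j-1}$ and decreases by $C_j$ in total, while its second entry rises to $N_j$. By \eqref{eq:true}, it never fails and it ends with $(\sum_px_p,\sum_py_p)$.

Finally, we show by induction along a linearisation of $t$ that each $W_p$ is the current view of $p$. All the ideals of $t$ are live and $d$-close. By Lemma~\ref{lem:sync}, each transition computes the new view $W'$, which passes the liveness test. By Lemma~\ref{lem:threshold}, applied in $t$, the set $\Pi(W')$ is an initial segment of $t$ for $\prec$, so the auditor does not fail on it. Thus $\bot$ is never reached. At the end, $\sync((W_p)_{p\in P})$ contains all the events of $t$, and every acceptance test succeeds. This proves Theorem~\ref{thm:degree}. \qed

\section{Proofs of the lower bounds}\label{app:lower}

\begin{proof}[of Lemma~\ref{lem:table}]
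Suppose that two distinct $\tau,\tau'\in\mathcal T$ lead $p$ from the common state to the same state. They do not affect the other processes. So $u\tau$ and $u\tau'$ reach the same global state for every $u\in U$, which contradicts the hypothesis. \qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We prove the following explicit statement.

\begin{proposition}\label{prop:lower}
Let $d\geq1$ and $D\geq2$, and let $r\geq625\,d^7D^4$ be prime. There is a $(3d+2)$-fair specification of degree at most $d$, with at most $r^{D+4}$ letters and $r^7$ states, for which every equivalent AA has size at least $r^{(D-1)d}$.
\end{proposition}

To deduce the theorem, let $r$ be the least prime that is at least $625\,d^7\lceil\log_2\sigma\rceil^4$. By Bertrand's postulate, $r^7\leq\Lambda$ for a suitable constant $c$. If $\sigma<r^6$, the bound is trivial. Otherwise, let $D$ be largest with $r^{D+4}\leq\sigma$. Then $2\leq D\leq\log_2\sigma$ and $r^{D-1}>\sigma/r^6$, so the proposition applies and gives the bound.

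\paragraph*{Marks.}
Let $\F$ be the field with $r$ elements, and let $\Gamma$ be the set of the $r^D$ polynomials over $\F$ of degree less than $D$. Put
\[
N=dD,\qquad K=dN,\qquad\mu=25KD,\qquad\text{so that}\quad r\geq625\,dK^3D .
\]
We view $0,\dots,N$ as distinct elements of $\F$. Choose $K$ disjoint sets $E_{j,v}\subseteq\F$ of size $\mu$, indexed by $(j,v)\in[d]\times[N]$, and let $E$ be their union. A \emph{seed} is an element of $\F^3$. For a seed $y=(y_1,y_2,y_3)$, $i\in[d]$ and $\gamma\in\Gamma$, let
\[
\phi_y(i,\gamma)=y_2\cdot\bigl(i+y_1\gamma(y_1)\bigr)+y_3 .
\]
Let $\mk_y(i,\gamma;j)$ be $v$ if $\phi_y(i,\gamma)\in E_{j,v}$, and $0$ if there is no such $v$. A tuple $\alpha\in\Gamma^d$ \emph{isolates} $(i,j,v)$ \emph{under} $y$ if $\mk_y(i,\alpha_i;j)=v$ and $\mk_y(i',\alpha_{i'};j')=0$ for all $(i',j')\neq(i,j)$.

\begin{lemma}\label{lem:hash}
Let $G\subseteq\Gamma^d$ have more than $r^d$ elements. There is $i\in[d]$ such that more than half of the seeds $y$ have the following property: for every $(j,v)\in[d]\times[N]$, some tuple of $G$ isolates $(i,j,v)$ under $y$.
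\end{lemma}

\begin{proof}
Some coordinate $i$ takes more than $r$ values on $G$. Let $G'\subseteq G$ consist of $r$ tuples whose $i$-th coordinates are pairwise distinct. Choose $y$ uniformly at random.

For any fixed $y_1$, each value $\phi_y(i_1,\gamma_1)$ is uniform in $\F$. If $(i_1,\gamma_1)\neq(i_2,\gamma_2)$, the polynomials $i_1+\xi\gamma_1(\xi)$ and $i_2+\xi\gamma_2(\xi)$ are distinct, and so agree on at most $D$ points. When $y_1$ is not one of these points, the two values of $\phi_y$ are independent. Hence, for all $Z_1,Z_2\subseteq\F$,
\begin{equation}\label{eq:pair}
\Pr\bigl[\phi_y(i_1,\gamma_1)\in Z_1\text{ and }\phi_y(i_2,\gamma_2)\in Z_2\bigr]\leq\frac{|Z_1|}{r}\cdot\frac{|Z_2|+D}{r}.
\end{equation}

Fix $(j,v)$. Let $X$ count the $\alpha\in G'$ with $\phi_y(i,\alpha_i)\in E_{j,v}$. Its mean is $\mu$, and \eqref{eq:pair} bounds its variance by $\mu(D+1)$. By Chebyshev's inequality,
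\[
\Pr[X\leq\mu/2]\leq\frac{4(D+1)}{\mu}\leq\frac{8}{25K}.
\]
Let $Y$ count the pairs $(\alpha,i')$ with $\alpha\in G'$ and $i'\neq i$ such that $\phi_y(i,\alpha_i)\in E_{j,v}$ and $\phi_y(i',\alpha_{i'})\in E$. By \eqref{eq:pair}, its mean is at most $d\mu(K\mu+D)/r\leq2dK\mu^2/r$. By Markov's inequality,
\[
\Pr[Y\geq\mu/2]\leq\frac{4dK\mu}{r}\leq\frac{4}{25K}.
\]
If $X>Y$, then some $\alpha\in G'$ isolates $(i,j,v)$. A union bound over the $K$ pairs $(j,v)$ shows that the property fails with probability at most $12/25$. \qed
\end{proof}

\paragraph*{The alphabet.}
There are two main processes $p_A$ and $p_B$. For $i,j\in[d]$, seeds $x,y$, $\gamma\in\Gamma$ and $z\in\F$, we have the following letters:
\begin{itemize}
\item $a(i,x,\gamma)$, in which $p_A$ participates, and $b(j,y,\gamma)$, in which $p_B$ participates;
\item $c$, with participants $p_A$ and $p_B$;
\item $\mathsf t_\gamma$, local to $p_A$;
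\item $\#_z$, in which all the processes participate.
\end{itemize}
Whenever $\mk_y(i,\gamma;j)\neq\mk_x(j,\gamma';i)$, we add a fresh process that participates in $a(i,x,\gamma)$ and $b(j,y,\gamma')$, and otherwise only in the letters $\#_z$. These two letters are thus independent exactly when their two marks agree. There are at most $5dr^{D+3}\leq r^{D+4}$ letters.

\paragraph*{The specification.}
The states of the first kind are the tuples $(i,x,j,y,v)$ with $0\leq i,j\leq d$ and $0\leq v\leq N$. Here $x$ is a seed if $i>0$ and is blank otherwise, and likewise for $y$ and $j$. The state with $i=j=v=0$ is initial, and it is the only final state.

From $(i,x,j,y,v)$ with $i<d$, the letter $a(i+1,x',\gamma)$ can be read if $i=0$ or $x'=x$. It leads to $(i+1,x',j,y,v')$, where $v'$ is the maximum of $v$ and of the values $\mk_y(i+1,\gamma;j')$ for $j'\in[j]$. Symmetrically, if $j<d$, the letter $b(j+1,y',\gamma)$ can be read if $j=0$ or $y'=y$. It leads to $(i,x,j+1,y',v')$, where $v'$ is the maximum of $v$ and of the values $\mk_x(j+1,\gamma;i')$ for $i'\in[i]$.

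The states of the second kind are the triples $\langle i,v,z\rangle$ with $0\leq i\leq d$, $0\leq v\leq N$ and $z\in\F$. The remaining transitions are
\[
(d,x,d,y,v)\xrightarrow{c}\langle0,v,0\rangle,\qquad
\langle i,v,z\rangle\xrightarrow{\mathsf t_\gamma}\langle i+1,v,z+v^{iD}\gamma(v)\rangle\quad(i<d),
\]
and a transition on $\#_z$ from $\langle d,v,z\rangle$ to the initial state. A table $\mathsf t_{\gamma_0}\cdots\mathsf t_{\gamma_{d-1}}$ therefore encodes an arbitrary polynomial $\sum_i\xi^{iD}\gamma_i(\xi)$ of degree less than $N$, and the last letter must give its value at $v$. The number of states is at most $(dr^3+1)^2(N+1)+(d+1)(N+1)r\leq r^7$.

We check the diamond property. A letter $\mathsf t_\gamma$ and a $b$-letter can never be read consecutively, in either order. The only other independent pairs consist of an $a$-letter and a $b$-letter. Neither affects whether the other can be read. Reading both from $(i,x,j,y,v)$ uses the same marks in either order, except for the cell $(i+1,j+1)$, whose mark comes from the letter read last. By independence, the two possible marks are equal.

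An accepted word is a sequence of rounds. Each round has $3d+1$ letters followed by some $\#_z$, so the specification is $(3d+2)$-fair. Two events can be concurrent only if they carry an $a$-letter and a $b$-letter of the same round. So the degree is at most $d$.

\paragraph*{The lower bound.}
Suppose that an equivalent AA has size less than $r^{(D-1)d}$. For a seed $x$ and $\alpha\in\Gamma^d$, let $A(x,\alpha)=a(1,x,\alpha_1)\cdots a(d,x,\alpha_d)$. Define $B(y,\beta)$ in the same way from the $b$-letters.

For each $x$, there is a set $G_x$ of more than $r^d$ tuples $\alpha$ such that the words $A(x,\alpha)$ all lead $p_A$ to the same state from the initial global state. Lemma~\ref{lem:hash} gives a coordinate $i(x)$ and a set of more than half of the seeds $y$, which we call good for $x$. Symmetrically, for each $y$, we get a set $G'_y$ for $p_B$, a coordinate $j(y)$, and more than half of the seeds $x$ good for $y$. By counting, there is a pair $(x,y)$ in which each seed is good for the other.

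Write $i=i(x)$ and $j=j(y)$. For each $v\in[N]$, choose $\alpha^v\in G_x$ that isolates $(i,j,v)$ under $y$, and $\beta^v\in G'_y$ that isolates $(j,i,v)$ under $x$. The two sides then give the same mark to every cell, namely $v$ to the cell $(i,j)$ and $0$ to the others. So $A(x,\alpha^v)$ and $B(y,\beta^v)$ have no participant in common. Let
\[
u_v=A(x,\alpha^v)\,B(y,\beta^v)\,c .
\]
Just before $c$, each of $p_A$ and $p_B$ is in the state that it would reach on its own word alone, and this state does not depend on $v$. Hence all the $u_v$ lead $p_A$ to the same state, whereas $u_v$ leads the DFA to $\langle0,v,0\rangle$.

Two distinct tables encode polynomials of degree less than $N$, which differ at some $v\in[N]$. After $u_v$, a suitable letter $\#_z$ is accepted after one table and not after the other. By Lemma~\ref{lem:table}, $p_A$ has at least $r^{Dd}$ states, a contradiction. This proves Proposition~\ref{prop:lower}. \qed

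\subsection{Proof of Theorem~\ref{thm:processes}}

Let $\ell=\lceil\varepsilon^{-1}\log_2m\rceil$ and $B=\lfloor(m-1)/(2\ell)\rfloor$. We call $\{i\}\times[\ell]$ the $i$-th \emph{block} of $[B]\times[\ell]$.

\paragraph*{The alphabet.}
We use a process $p$, and two processes $\pi_{i,j}$ and $\rho_{i,j}$ for each $(i,j)\in[B]\times[\ell]$. Any remaining processes are idle. The letters $0$ and $1$ are local to $p$. For $i\in[B]$, $j\in[\ell]$ and $S\subseteq[\ell]$, we also have letters $b_{i,j}$, $a_{i,S}$ and $c_i$, with
\begin{align*}
\loc(b_{i,j})&=\{\pi_{i,j},\rho_{i,j}\},\\
\loc(a_{i,S})&=\{p\}\cup\{\pi_{i,j}\mid j\in S\}\cup\{\pi_{i+1,j}\mid j\in[\ell]\},\\
\loc(c_i)&=\{p\}\cup\{\rho_{i,j}\mid j\in[\ell]\}.
\end{align*}
The processes $\pi_{i+1,j}$ are omitted when $i=B$.

\paragraph*{The specification.}
The states of the first kind are the pairs $(i,Z)$, where $i\in[B+1]$ and $Z\subseteq[B]\times[\ell]$ meets no block after $i$ and at most one block before $i$. The initial state is $(1,\emptyset)$. The following transitions exist whenever their target is a state:
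\begin{align*}
(i,Z)&\xrightarrow{b_{i',j}}(i,Z\cup\{(i',j)\})&&\text{if }(i',j)\notin Z,\\
(i,Z)&\xrightarrow{a_{i,S}}(i+1,Z\setminus(\{i\}\times S))&&\text{if }\{i\}\times S\subseteq Z.
\end{align*}
A table is a binary word of length $2^\ell$, whose positions are indexed by the subsets of $[\ell]$. For $I\subseteq[\ell]$, let $\A_I$ be a DFA with $2^\ell+1$ states that accepts the tables with a $1$ at position $I$. From $(B+1,\{i\}\times I)$, the letter $c_i$ leads to the initial state of $\A_I$. The final states are those of the $\A_I$.

There are $m^{O(1/\varepsilon)}$ letters and states. The language is finite, since an accepted word has $B$ letters $a_{i,S}$, at most $(B+1)\ell$ letters $b_{i,j}$, one letter $c_i$ and one table.

We check the diamond property. Every independent pair contains some $b_{i',j}$, because $p$ participates in all the other letters. This letter is never read next to $0$ or $1$. It is never read just after a letter $c_i$, nor just before one with $i\neq i'$, and it depends on $c_{i'}$. Two $b$-letters commute, because removing elements from $Z$ turns a state into a state.

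It remains to consider $b_{i',j}$ and an independent $a_{i,S}$, so that $i'\neq i+1$ and $(i',j)\notin\{i\}\times S$. Let $Z'=(Z\cup\{(i',j)\})\setminus(\{i\}\times S)$. If either order can be read from $(i,Z)$, then $\{i\}\times S\subseteq Z$, $(i',j)\notin Z$, and the result is the state $(i+1,Z')$. Conversely, these conditions make both intermediate pairs states. For $(i+1,Z\setminus(\{i\}\times S))$, this holds because the set is contained in $Z'$. For $(i,Z\cup\{(i',j)\})$, it holds because $i'\leq i$ and the part of the set before block $i$ is contained in $Z'$. So both orders can be read, with the same result.

\paragraph*{The lower bound.}
Let $R=B\ell$, and suppose that an equivalent AA has size less than $(2^\ell/R)^B$. Write $b_{i,S}$ for the word that lists the $b_{i,j}$ with $j\in S$ in increasing order. For a tuple $\mathbf S=(S_1,\dots,S_B)$ of subsets of $[\ell]$, let
\[
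w(\mathbf S)=b_{1,S_1}\,a_{1,S_1}\cdots b_{B,S_B}\,a_{B,S_B}.
\]
This word leads the DFA to $(B+1,\emptyset)$. More than $R^B$ of the tuples lead $p$ to the same state, so some node in the tree of their prefixes has more than $R$ children. We thus get an index $i$ and $R$ of these tuples that agree on $S_1,\dots,S_{i-1}$ and have pairwise distinct $S_i$. For each of these $R$ tuples, let
\[
u(\mathbf S)=w(\mathbf S)\;b_{i,[\ell]\setminus S_i}\;c_i .
\]
This word leads the DFA to the initial state of $\A_{[\ell]\setminus S_i}$.

In $u(\mathbf S)$, the process $\rho_{i,j}$ takes part in exactly one event before $c_i$, labelled $b_{i,j}$. Just before that event, $\rho_{i,j}$ is in its initial state. At that point, $\pi_{i,j}$ is still in the state that it had after the common prefix determined by $S_1,\dots,S_{i-1}$. This is clear if $j\in S_i$. If $j\notin S_i$, it holds because $\pi_{i,j}$ takes part in no later letter of $w(\mathbf S)$. So the state of each participant of $c_i$, just before $c_i$, is the same for all $R$ tuples. Hence all the words $u(\mathbf S)$ lead $p$ to the same state.

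Apply Lemma~\ref{lem:table} to the $2^R$ tables that vanish outside the $R$ positions $[\ell]\setminus S_i$. It shows that $p$ has at least $2^R=2^{B\ell}\geq(2^\ell/R)^B$ states, a contradiction.

Finally, $R\leq m\leq2^{\varepsilon\ell}$ and $B\ell\geq(m-1)/2-\ell$. Every equivalent AA therefore has size at least $2^{(1-\varepsilon)B\ell}$, which is at least $2^{(1/2-\varepsilon)m}$ when $m$ is large enough. \qed

\end{document}
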